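\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage[ruled]{algorithm2e}
\LinesNumbered
\DontPrintSemicolon
\usepackage{tikz}

\newcommand{\Bk}[1][k]{B^{\uparrow #1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\px}[3][black!10]{\filldraw[fill=#1,draw=black!45] (#2,#3) rectangle ++(1,1);}

\title{Placing Obstacles to Drain Polyominoes at Every Scale}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{full tilt model, drainability, fillability, approximation, arborescences}

\begin{document}
\maketitle

\begin{abstract}
In the full tilt model, all particles in a polyomino slide as far as possible in a globally chosen direction. A polyomino that cannot be drained or filled in this way can be repaired by placing obstacles. Fekete, Kramer, Reinhardt, Rieck, and Scheffer (ICALP 2025) approximate the minimum number of obstacles within a factor of $4$ for boards scaled by $k=3$, and of $6$ for $k>3$. They leave open the case $k=2$ and the complexity of the problem on scaled boards.

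We give (1) a $2$-approximation for $k\ge4$, a $3$-approximation for $k=3$, and a constant-factor approximation for $k=2$, and (2) proofs that the problem is APX-hard for every $k\ge2$ and NP-hard to approximate within $N^{1-\varepsilon}$ on unscaled boards with $N$ pixels. Thus, unless $\mathrm P=\mathrm{NP}$, a constant ratio is achievable exactly when $k\ge2$.
\end{abstract}

\section{Introduction}

Very small particles are hard to steer individually, but a magnetic field or gravity can move all of them at once. The \emph{full tilt model} describes this kind of control on a grid-based \emph{board}: each command makes all particles slide in one direction until they are blocked. Two basic tasks are to empty a board through given sinks and to fill it through given sources.

These tasks can be impossible, because a particle may slide past the only turn that leads to a sink. Fekete, Kramer, Reinhardt, Rieck, and Scheffer~\cite{source} therefore introduced the \textsc{Maximum Tilt Draining Problem}, which asks for the fewest obstacles that make a board drainable. An obstacle creates new places to stop, but it also cuts a row and a column on which other particles may depend. Scaling the board by a factor $k$ leaves room to limit this damage. We investigate how much room is needed, and how many obstacles a turn has to cost.

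\subsection{Our Contributions}

We obtain algorithms and hardness results covering all scaling factors; see \cref{tbl:results}.

\begin{enumerate}[(1)]
\item We give polynomial-time approximation algorithms for scaled boards:
\begin{enumerate}[({1}.1)]
\item The ratio $2$ is achievable for every $k\ge4$, and the ratio $3$ for $k=3$ (\cref{thm:large}). For $k\ge4$, a single obstacle per turn suffices.
\item A constant ratio is achievable for $k=2$ (\cref{thm:two}). This answers a question from~\cite{source}.
\end{enumerate}
\item We bound what can be achieved:
\begin{enumerate}[({2}.1)]
\item The problem is APX-hard for every $k\ge2$ (\cref{thm:apx}). Even NP-hardness was left open in~\cite{source}.
\item For $k=1$, it is NP-hard to approximate within $N^{1-\varepsilon}$, even on thin polyominoes with $N$ pixels (\cref{thm:thin}).
\end{enumerate}
\end{enumerate}

Hence the problem is APX-complete for every $k\ge2$. The results carry over to fillability (\cref{cor:fill}). We do not determine the best possible constant ratio for any $k\ge 2$.

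\begin{table}[htb]
\centering
\caption{Approximation ratios and hardness by scaling factor.}\label{tbl:results}
\begin{tabular}{lllll}
$k$ & Ratio in~\cite{source} & New ratio & Hardness in~\cite{source} & New hardness\\\hline
$1$ & -- & -- & NP-hard & $N^{1-\varepsilon}$\\
$2$ & open & $\BigO(1)$ & open & APX-hard\\
$3$ & $4$ & $3$ & open & APX-hard\\
$\ge4$ & $6$ & $2$ & open & APX-hard
\end{tabular}
\end{table}

\subsection{Related Work}

The closest work is~\cite{source}. Its algorithm computes a minimum-weight arborescence in which every additional turn costs one unit. It realizes each turn with two or three obstacles, and bounds the optimum by observing that one obstacle accounts for at most two turns. We adopt both the arborescence and this lower bound, restated for segments instead of pixels. Our contribution to the algorithms is the way in which the turns are realized.

Aloupis et al.~\cite{aloupis} minimize the number of sinks needed to drain a polygon in a continuous setting. Dorbec et al.~\cite{ice} place blocks so that a single sliding robot can visit all positions of a board. For the full tilt model in general, see Becker et al.~\cite{becker} and Balanza-Martinez et al.~\cite{balanza}. Recent papers treat the gathering of particles~\cite{automata} and prove the conjecture of~\cite{source} on the vacancy problem~\cite{simple}. We are not aware of earlier improvements for obstacle placement.

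\section{Preliminaries}\label{sec:prelim}

A \emph{board} $B$ is a finite subgraph of the square grid. Its vertices are \emph{pixels}, and a missing edge is a \emph{wall}. A \emph{polyomino} is a connected induced subgraph; it is \emph{thin} if it contains no $2\times2$ square. A \emph{segment} is a maximal horizontal or vertical path, possibly with only one pixel. Its left or bottom end is its \emph{low} end, and the other is its \emph{high} end. Every pixel lies in one segment of each orientation. For a pixel $p$ of a segment $X$, we write $X^p$ for the other segment through~$p$.

We are given a set $S$ of pixels called \emph{sinks}. As in~\cite{source}, every component of $B$ is assumed to contain one. The board is \emph{drainable} if, starting with a particle on every pixel, all particles can be removed by full tilt moves and by deleting particles that rest on sinks. We only need to follow single particles. A pixel \emph{drains} if a lone particle starting there can come to rest on a sink.

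\begin{theorem}[{\cite[Theorem~1 and Lemma~2]{source}}]\label{thm:single}
A board is drainable if and only if every pixel drains. From every pixel, a lone particle can reach a \emph{corner}, i.e., a pixel with a wall on two perpendicular sides.
\end{theorem}

The \emph{$k$-scaled board} $\Bk$ replaces each pixel by $k\times k$ \emph{sub-pixels}. All sub-pixels of a sink are sinks. A set of sub-pixels, called \emph{obstacles}, is \emph{feasible} if removing it leaves a drainable board. The minimum size of a feasible set is $\OPT_k$. To \emph{block} a sub-pixel is to make it an obstacle.

From now on, ``pixel'' and ``segment'' refer to $B$. In $\Bk$, a segment $X$ consists of $k$ parallel \emph{lanes}, numbered $1,\dots,k$ from left to right or from bottom to top. A particle moving along $X$ stops next to an obstacle or at the wall in an end $p$ of $X$. In the latter case it is in the \emph{wall lane} of $X^p$, which is lane $1$ at the low end and lane $k$ at the high end.

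\section{Drainability and the Segment Graph}\label{sec:graph}

The \emph{segment graph} has a vertex for each segment and a root $\rho$. For every segment $X$ and pixel $p\in X$, it has an arc from $X$ to $X^p$. If $p\in S$, it also has an arc from $X$ to $\rho$. These arcs are \emph{located at}~$p$. Their weight is $0$ if $p$ is an end of $X$, and $1$ otherwise. Every segment can reach $\rho$. Let $w$ be the minimum weight of a spanning arborescence directed towards $\rho$; such an arborescence can be found in polynomial time~\cite{tarjan}.

Given a set of obstacles, an arc leaving $X$ at $p$ is \emph{open} if it has weight $0$, or if an obstacle lies in $p$ or in a neighbor of $p$ within $X$.

\begin{lemma}\label{lem:lower}
For every feasible set and every $k\ge1$, each segment reaches $\rho$ along open arcs. In particular, $\OPT_k\ge w/2$.
\end{lemma}
\begin{proof}
Suppose the set $U$ of segments that do not reach $\rho$ along open arcs is nonempty. Every move along a segment $X$ ends in a pixel at which the arcs leaving $X$ are open. If $X\in U$, this pixel is therefore not a sink, and both of its segments are in $U$. So a particle that makes one move along a segment of $U$ never reaches a sink afterwards. By feasibility, all sub-pixels of all segments in $U$ are obstacles. But then all arcs out of these segments are open, and one of them leaves $U$, a contradiction.

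In an arborescence of open arcs, only segments containing an obstacle can use an arc of weight $1$. Each obstacle lies in two segments, which gives the bound.
\end{proof}

In an arborescence, the \emph{exit} $e(X)$ of a segment $X$ is the location of its outgoing arc. We call $X$ \emph{paid} if this arc has weight $1$, and \emph{unpaid} otherwise.

\begin{lemma}\label{lem:tree}
An arborescence $T$ of weight $w$ with the following properties can be computed in polynomial time.
\begin{description}
\item[(T1)] If $p$ is an end of a paid segment $X$, then $p\notin S$, and $X^p$ is a descendant of $X$.
\item[(T2)] If $Z$ is a paid child of $\rho$ with exit $p$, then $Z^p$ is either a paid child of $\rho$ with the same exit, or an unpaid descendant of $Z$.
\end{description}
Moreover, no segment contains two different pixels that are exits of paid children of $\rho$.
\end{lemma}
\begin{proof}
Every minimum-weight arborescence satisfies (T1), since otherwise $X$ could use an arc of weight $0$ at $p$ instead.

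Suppose $Z$ violates (T2). If $Z^p$ is not a descendant of $Z$, redirect $Z$ to $Z^p$. Otherwise $Z^p$ is a paid descendant, and we redirect it to $\rho$ at $p$. Neither operation increases the weight or affects a pair of paid children of $\rho$ with a common exit. The first reduces the number of paid children of $\rho$, and the second creates a new such pair. So polynomially many operations establish (T2).

Finally, suppose $X$ contains two such exits $p\ne p'$. By (T2), if $X$ is paid, then both are its exit. If $X$ is unpaid, then it descends from two different children of $\rho$. Both are impossible.
\end{proof}

\section{Computational Complexity}\label{sec:hard}

\subsection{Scaled Boards}

One obstacle at a crossing can serve two dead-end corridors. We exploit that it is hard to choose many such crossings without sending particles in circles.

\begin{theorem}\label{thm:apx}
For every $k\ge2$, minimizing the number of obstacles in $k$-scaled polyominoes is APX-hard.
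\end{theorem}

We reduce from \textsc{Vertex Cover} in graphs of maximum degree $3$, which is APX-hard~\cite{cubic}. Let $G$ be such a graph, without loss of generality connected, with $m\ge1$ edges and vertex cover number~$\tau$.

Give each vertex $v$ a block of $\deg(v)$ consecutive positive integers, one for each incident edge, and skip one integer between blocks. For each assigned integer $i$, build a \emph{station} with center $c_i=(5i,-5i)$; see \cref{fig:hard}(a). Relative to $c_i$, it consists of
\begin{itemize}
\item two \emph{corridors} $X_i=\{0\}\times[-1,6]$ and $Y_i=[-1,6]\times\{0\}$,
\item a \emph{ledge} $[0,3]\times\{1\}$, and
\item sinks at $(0,5)$ and $(5,0)$.
\end{itemize}
For consecutive integers, $Y_i$ and $X_{i+1}$ cross in a common sink. Thus $v$ has $\deg(v)+1$ sinks, and its $2\deg(v)$ corridors form a chain in which only consecutive members cross.

If the $j$th edge has the integers $i$ and $i'$, its \emph{wire} runs from $c_i+(3,0)$ up to height $3j$, horizontally to the $x$-coordinate $5i'+3$, and down to $c_{i'}+(3,0)$. Stations have height at most $1$. Crossings of wires have height at least $3$ and mutual distance at least $3$. Let $B$ be the resulting polyomino.

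\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.24]
\foreach \i in {0,1,2}{
 \begin{scope}[shift={(5*\i,-5*\i)}]
  \pgfmathtruncatemacro{\hh}{7+5*\i}
  \foreach \t in {-1,...,6}{\px{0}{\t}\px{\t}{0}}
  \foreach \t in {1,2}{\px[blue!20]{\t}{1}}
  \foreach \t in {1,...,\hh}{\px[blue!20]{3}{\t}}
  \px[orange!60]{0}{0}
 \end{scope}}
\foreach \i in {0,...,3}{\fill (5*\i+.5,5.5-5*\i) circle (.33);}
\node at (0,-10) {(a)};
\begin{scope}[shift={(28,-6)}]
 \foreach \t in {-2,...,2}{\px{0}{\t}}
 \foreach \t in {1,...,6}{\px{\t}{2}}
 \foreach \t in {3,...,10}{\px[orange!60]{2}{\t}\px[orange!60]{6}{\t}}
 \px[blue!20]{3}{4}\px[blue!20]{7}{4}
 \foreach \t in {4,...,11}{\px[blue!20]{4}{\t}\px[blue!20]{8}{\t}}
 \foreach \t in {4,...,13}{\px{\t}{12}}
 \fill (.5,.5) circle (.33);
 \node at (-3,-4) {(b)};
\end{scope}
\end{tikzpicture}
\caption{Dots mark sinks. (a) The stations of a vertex of degree $3$, with centers in orange and ledges and wires in blue. (b) A variable with one positive occurrence, with bars in orange, links and legs in blue, and part of a clause row at the top.}\label{fig:hard}
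\end{figure}

\begin{claim}\label{cl:complete}
A vertex cover $C$ yields a feasible set of size $2m+|C|$.
\end{claim}
\begin{proof}
For $v\in C$, block the top right sub-pixel of each of its sinks. For $v\notin C$, block the top right sub-pixel of each of its centers. This uses $2m+|C|$ obstacles. Each corridor contains exactly one of them, in lane $k$. The ends of a corridor lie in perpendicular segments of one pixel, where a particle can switch between lanes $1$ and $k$. Hence every particle in a corridor can hit the obstacle from either side.

In a corridor of $v\in C$, hitting the obstacle from the low side stops the particle in a sink. Now let $i$ belong to $v\notin C$. A particle in $Y_i$ hits the obstacle from the left and stops in $X_i$. A particle in $X_i$ hits it from above and stops on the ledge. It then moves right and follows the wire to a corridor of a neighbor of $v$, and this neighbor is in $C$. Particles on ledges and wires can reach a corridor.
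\end{proof}

\begin{claim}\label{cl:sound}
From a feasible set $O$, one can compute a vertex cover of size at most $|O|-2m$.
\end{claim}
\begin{proof}
A corridor and the one-pixel segments at its ends are not left by any arc of weight $0$. By \cref{lem:lower}, every corridor contains an obstacle. So the chain of $v$ contains at least $\deg(v)$ obstacles. Call $v$ \emph{cheap} if it contains exactly that many. A path has at most one perfect matching, so the obstacles of a cheap vertex lie in its centers.

Let $F$ be the set of edges with two cheap endpoints. For an edge $f$, let $U_f$ consist of the segments through those pixels of its stations and its wire that are neither sinks nor crossings of wires. Every arc leaving $U_f$ has weight $1$ and is located at a sink or at a crossing of wires. For $f\in F$, the arcs at sinks are not open, since sinks are at distance $5$ from centers.

Form a graph on $F\cup\{*\}$ as follows. For every crossing of wires with an obstacle within distance $1$ in $B$, join the two corresponding edges of $G$, writing $*$ for any edge outside $F$. This graph is connected: for a component without $*$, no open arc would leave the union of its sets $U_f$, contradicting \cref{lem:lower}. So there are at least $|F|$ such crossings. Their obstacles are distinct and lie outside all corridors.

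It follows that $|O|-2m$ is at least $|F|$ plus the number of vertices that are not cheap. These vertices, together with one endpoint of each edge in $F$, form a vertex cover.
\end{proof}

\begin{proof}[Proof of \cref{thm:apx}]
The claims give $\OPT_k=2m+\tau$, which is at most $7\tau$ because $m\le3\tau$. By \cref{cl:sound}, a $(1+\varepsilon)$-approximate feasible set yields a $(1+7\varepsilon)$-approximate vertex cover.
\end{proof}

\subsection{Thin Polyominoes}

Without scaling, an obstacle can disconnect a corridor, and a part that loses access to all sinks must be filled completely. Filling everything gives a trivial $N$-approximation whenever $\OPT_1>0$. This is essentially best possible.

\begin{theorem}\label{thm:thin}
For every $\varepsilon>0$, it is NP-hard to approximate $\OPT_1$ within $N^{1-\varepsilon}$ on thin polyominoes with $N$ pixels.
\end{theorem}

We reduce from \textsc{Planar Monotone Rectilinear 3Sat}, which is NP-hard~\cite{planar}. In an instance $\varphi$, every clause has only positive or only negative literals. The variables are drawn along the $x$-axis, with the positive clauses as horizontal lines above it and the negative clauses below. Vertical lines join clauses to their variables without crossings. We may treat connected components separately. Number the clauses $h=1,2,\dots$ by distance from the axis, let $M$ be the number of literal occurrences, and let $H\ge M$ be a parameter.

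A variable at $x$-coordinate $a$ has a \emph{stem} $\{a\}\times[-2,2]$ with a sink at $(a,0)$; see \cref{fig:hard}(b). If it has $r\ge1$ positive occurrences, add a \emph{bus} $[a,a+8r-2]\times\{2\}$ and, for $j=1,\dots,2r$,
\begin{itemize}
\item a \emph{bar} $\{a+4j-2\}\times[2,H+4]$,
\item a \emph{link} $[a+4j-2,a+4j]\times\{4\}$, and
\item a \emph{leg} $\{a+4j\}\times[4,H+4+2h]$, where $h$ is the clause of the $\lceil j/2\rceil$th occurrence from the left.
\end{itemize}
Each occurrence thus has two legs. The \emph{row} of clause $h$ joins the tops of all its legs. Negative occurrences are mirrored below the axis, and an empty column separates consecutive variables. The result is a thin polyomino with $N=\BigO(MH)$ pixels.

\begin{claim}
If $\varphi$ is satisfiable, then $\OPT_1\le15M$.
\end{claim}
\begin{proof}
On the side of each false literal, block the two stem pixels, the bus, and the bar pixels with $|y|=3$. In each clause row, block the three pixels between the two legs of one true literal. This uses at most $15M$ obstacles.

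On the side of a true literal, a particle follows leg, link, bar, bus, and stem, and stops on the sink. In a clause row, it moves towards the blocked pixels and stops on a leg of a true literal. On the side of a false literal, each bar now ends at its link, so a particle follows bar, link, and leg to the clause row.
\end{proof}

\begin{claim}
If $\OPT_1<H$, then $\varphi$ is satisfiable.
\end{claim}
\begin{proof}
Take a feasible set of size less than $H$. Every bar has a free pixel beyond its link, and this pixel drains. So the junction of bar and link is free, as is the next pixel beyond it. If a bar is also connected to its bus, then a particle moving along the bar cannot stop at the junction. Consequently, a particle that has reached a bus never enters a link again, and can only drain at the sink of that variable.

Set the variable at $a$ to true if and only if $(a,1)$ is free and $(a,-1)$ is blocked. For any clause, consider a particle starting beyond the link in one of its bars. To drain, it must reach the bus of one of the clause's literals and then stop on that variable's sink. The neighbor of the sink on the side of this bus is therefore free, and the opposite neighbor is blocked. So the literal is true.
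\end{proof}

\begin{proof}[Proof of \cref{thm:thin}]
Choose $H=M^b$ for an integer $b>2/\varepsilon$. For large $M$ we have $15M\cdot N^{1-\varepsilon}<H$, so an $N^{1-\varepsilon}$-approximation decides $\varphi$.
\end{proof}

\section{Approximation Algorithms for Scaled Boards}\label{sec:approx}

We fix the arborescence $T$ from \cref{lem:tree}. By \cref{lem:lower}, a feasible set of size $cw$ is a $2c$-approximation.

\subsection{Scaling Factors of at Least Three}

\begin{theorem}\label{thm:large}
A feasible set of size at most $w$ for $k\ge4$, and of size at most $3w/2$ for $k=3$, can be computed in polynomial time. This yields approximation ratios of $2$ and $3$, respectively.
\end{theorem}

The idea is to obstruct only one lane of each paid segment. By (T1), a particle in another lane can slide to an end of the segment, which sends it to a descendant. From there it comes back, and we obstruct the lane in which it returns.

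\paragraph*{Layouts}

A paid segment $Z$ is a \emph{guest} of its \emph{host} $Z^{e(Z)}$. Every guest is a child of its host or of $\rho$. We place the obstacle of $Z$ in $e(Z)$. The segment $Z$ chooses its \emph{own lane} $\lambda(Z)$, the lane of $Z$ that contains the obstacle. The host chooses the other coordinate by \emph{parking} $Z$ in one of the host's lanes. This is lane $2$ or $3$, and always lane $2$ if $k=3$.

If $Z$ is parked in lane $\pi$, then a particle that hits the obstacle while moving along $Z$ stops inside $e(Z)$. It is in lane $\pi-1$ of the host if it came from the low side, and in lane $\pi+1$ if it came from the high side.

A \emph{layout} of a segment $X$ specifies its own lane (if $X$ is paid), the parking lanes of its guests, and a set of \emph{tracks}. Tracks are lanes, or parts of lanes, without obstacles of guests. Lanes $1$ and $k$ are always tracks. A particle \emph{leaves} $X$ when a move along a track of $X$ ends in $e(X)$, at the wall if $X$ is unpaid and at an obstacle of $X$ if $X$ is paid. We require the following.
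\begin{description}
\item[(L1)] A particle that leaves a child of $X$ is on a track of $X$.
\item[(L2)] From every track of $X$, a particle can reach a sink or leave $X$, moving only along tracks of $X$ and its descendants.
\item[(L3)] If $k\ge4$ and $X$ is paid, then $\lambda(X)$ is $1$, $2$, $3$, or $k$. The \emph{catching lane} of $X$, defined as $2$, $1$, $4$, or $k-1$, respectively, is a track along its entire length.
\end{description}
By (L3), a particle that moves along the host and hits the obstacle of $X$ from a suitable side stops on the catching lane. We say that $X$ \emph{catches from the high side} if $\lambda(X)\in\{1,3\}$, and \emph{from the low side} if $\lambda(X)\in\{2,k\}$.

A paid segment $X$ is \emph{pinched} if, at both of its ends $p$, the segment $X^p$ is a paid child of $X$ with an obstacle in the wall lane. For $k=3$, and only then, a pinched segment gets two own lanes and two obstacles.

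\begin{algorithm}[htb]
\KwIn{A board $B$ with sinks $S$, and $k\ge3$.}
\KwOut{A feasible set for $\Bk$.}
Compute $T$ by \cref{lem:tree}.\;
Choose a layout for each segment by \cref{lem:layout}, children before parents.\;
\KwRet{the obstacles of all paid segments}\;
\caption{Placing obstacles for $k\ge3$.}\label{alg:large}
\end{algorithm}

\paragraph*{Analysis of the Algorithm}

\begin{lemma}\label{lem:layout}
Layouts satisfying (L1)--(L3) can be computed in polynomial time.
\end{lemma}
\begin{proof}
Suppose all descendants of $X$ have layouts. By (L1) and (L2), a particle on a track of a descendant can reach a sink or \emph{return} to $X$ by leaving a child $Y$. Reaching a sink is always sufficient for (L2), so in that event we pretend that the particle returns in an arbitrary way.

Let $Y$ be paid, and suppose the particle does not start on an own lane of $Y$ inside $e(Y)$. Then it does not stop there until it leaves $Y$. The side from which it leaves $Y$ can therefore be determined before $Y$ is parked. We distinguish four cases.

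\medskip\noindent\textbf{Case 1: $X$ is unpaid.}
Park all guests in lane $2$, and let all other lanes be tracks. One move along any track leaves $X$.

\medskip\noindent\textbf{Case 2: $X$ is paid and not pinched.}
We park all guests in one lane $\pi$ and let all other lanes be tracks, which gives (L1). Choose an end $p$ that witnesses that $X$ is not pinched. By (T1), $X^p$ is a descendant of $X$, and its wall lane has no obstacle inside $p$. Consider particles that slide along the tracks of $X$ to this end. One further move along the wall lane takes them all to the same sub-pixel. So all of them can return to $X$ in the same way.

For $k=3$, let $\pi=2$, and let $\lambda(X)\in\{1,3\}$ be the lane in which they return. For $k\ge4$, choose as follows.
\begin{center}
\begin{tabular}{lccc}
Return & $\pi$ & $\lambda(X)$ & Catching lane\\\hline
from an unpaid child, in lane $1$ & $3$ & $1$ & $2$\\
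from an unpaid child, in lane $k$ & $2$ & $k$ & $k-1$\\
from the low side of a paid child & $3$ & $2$ & $1$\\
from the high side of a paid child & $2$ & $3$ & $4$
\end{tabular}
\end{center}
In each row the particles return in lane $\lambda(X)$, and (L3) holds. A particle in lane $\lambda(X)$ can move to the obstacle, so (L2) holds as well.

\medskip\noindent\textbf{Case 3: $X$ is pinched and $k=3$.}
Park all guests in lane $2$. Lanes $1$ and $3$ are the tracks, and both are own lanes.

\medskip\noindent\textbf{Case 4: $X$ is pinched and $k\ge4$.}
Assume that $X$ is horizontal. We will choose two consecutive guests $A$ and $A'$, with $A$ to the left, and lanes $\{s,t\}=\{2,3\}$. We park $A$ and all guests to its left in lane $s$, and the other guests in lane $t$. The tracks are all lanes other than $2$ and $3$, the part $I_s$ of lane $s$ to the right of the obstacle of $A$, and the part $I_t$ of lane $t$ to the left of the obstacle of $A'$. This gives (L1). We will choose $\lambda(X)\in\{2,3\}$ such that $I_{\lambda(X)}$ passes through $e(X)$. This gives (L3).

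The guests at the two ends of $X$ have their obstacles in the wall lanes, and they are parked in different lanes. A particle in lane $1$ can slide to the end whose guest is parked in lane $3$, move up, and stop on $I_2$. A particle in a lane numbered at least $4$ can slide to the other end, move down, and stop on $I_3$. It thus suffices to prove (L2) for $I_2$ and $I_3$.

First suppose that all guests are children of $X$. Then none has its exit at $e(X)$, by (T2). The leftmost guest catches from the right and the rightmost from the left. So we can choose $A$ and $A'$ such that $A$ catches from the right and $A'$ from the left. A particle on $I_s$ can then reach the catching lane of $A$, and a particle on $I_t$ that of $A'$. Let each move to a fixed end of the catching lane and return to $X$. The side from which it leaves its guest does not depend on $s$.

A particle that leaves a guest from the low side lands in lane $1$ or on $I_2$, so it can reach $I_2$. One that leaves from the high side lands on $I_3$ or in lane $4$, so it can reach $I_3$. Note also that $I_s$ or $I_t$ passes through $e(X)$. We choose as follows.
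\begin{itemize}
\item If both guests are left from the low side, then every track leads to $I_2$. Choose $s$ such that $I_2$ passes through $e(X)$, and set $\lambda(X)=2$.
\item If both are left from the high side, do the same with $I_3$ and $\lambda(X)=3$.
\item Otherwise, park the guest that is left from the high side in lane $2$, and the other in lane~$3$. Then $I_2$ and $I_3$ lead to each other. Put the obstacle on one that passes through $e(X)$.
\end{itemize}
Once a particle is on $I_{\lambda(X)}$, it can move to the obstacle. This proves (L2).

Now suppose that some guest $Z$ is a child of $\rho$. By (T2), so is $X$, and $e(X)=e(Z)$ is a sink. We set $\lambda(X)=3$ and postpone the rest of the layout until all own lanes are known. This is possible because $X$ has no parent segment. If $Z$ catches from the right, take $A=Z$ and $s=2$. Otherwise take $A'=Z$ and $t=2$. A particle on $I_2$ can hit the obstacle of $Z$ from the catching side, and a particle on $I_3$ can hit the obstacle of $X$. Both stop in the sink.
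\end{proof}

\begin{proof}[Proof of \cref{thm:large}]
A particle that leaves a child of $\rho$ is in a sink. By (L1), (L2), and induction from the root, all sub-pixels on tracks drain.

Now consider a particle in a segment $X$ but not on a track of $X$, and move it along $X$. It stops at a wall or next to the obstacle of a guest $Z$. If it stops at a wall or outside $e(Z)$, then it is in lane $1$ or $k$ of a perpendicular segment, which is a track. Otherwise it is in a sink or in the child $Z$, and we repeat the argument with $Z$. As $T$ is finite, the particle drains. By \cref{thm:single}, the output of \cref{alg:large} is feasible.

For $k\ge4$, each of the $w$ paid segments has one obstacle. For $k=3$, each pinched segment has one more. A pinched segment has two paid children, so there are at most $w/2$ of them.
\end{proof}

For $k\ge4$ we have shown $w/2\le\OPT_k\le w$. Both bounds are attained. A plus sign of five pixels with a central sink has $w=2$ and $\OPT_k=1$, by the argument in \cref{cl:complete}. A row of three pixels with a central sink has $w=\OPT_k=1$.

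\subsection{Scaling Factor Two}

For $k=2$ there is no spare lane for parking, and an obstacle may cut a lane that other particles need. The task is to prevent repairs from causing an unbounded cascade of further repairs.

\begin{theorem}\label{thm:two}
There is an absolute constant $c$ such that a feasible set for $\Bk[2]$ of size at most $cw$ can be computed in polynomial time. This yields a constant-factor approximation.
\end{theorem}

We proceed in three steps, each of which places $\BigO(w)$ obstacles. The first reserves lanes that lead towards the sinks. The second deals with particles that arrive in the wrong lane. The third fills the remaining pockets.

\paragraph*{Step 1: Building Arms}

An \emph{arm} is an interval of pixels of a segment $X$, together with a direction and a \emph{clean} lane. The other lane is \emph{dirty}, and $X$ is \emph{settled} at these pixels. The \emph{route} of the arm is the move along its clean lane in its direction. We create arms one at a time, disjoint within each segment, and maintain two invariants.
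\begin{description}
\item[(A1)] No obstacle lies on the clean lane of an arm.
\item[(A2)] Each route ends in a sink, or on the clean lane of an older arm, or is a \emph{wall route}. A wall route ends at the exit of an unpaid segment, in an older arm of the parent. A route overshoots its arm by at most one sub-pixel, and only into a pixel containing an obstacle.
\end{description}

Initially, we block two diagonally opposite sub-pixels in every exit of a paid child of $\rho$. In both segments through this sink, each side becomes an arm whose clean lane leads to a free sub-pixel of the sink. These segments are \emph{done}. By \cref{lem:tree}, no segment is treated twice.

A pixel $q\in X$ is a \emph{port} of $X$ if it contains exactly one obstacle, $X^q$ is settled at $q$, and $X$ is not. The obstacle lies on the dirty lane of $X^q$. The port \emph{faces} the side on which the clean lane of $X^q$ lies. A particle that comes from this side in the lane of the obstacle stops on the clean lane of $X^q$.

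A segment that is not done is in one of three states.
\begin{itemize}
\item It is \emph{fresh} if it has no arm and no obstacle.
\item It is \emph{marked} if it has no arm and its only obstacle lies in a port.
\item It is \emph{pending} if it has a \emph{remainder}. This is an interval of unsettled pixels whose only obstacle lies in a port that is at one end of the interval and faces outwards.
\end{itemize}
Outside its remainder, a pending or done segment will be settled everywhere except at the initial sinks and at former ports, which we call \emph{dropped}. We use two operations; see \cref{fig:serve}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.55]
\fill[blue!15] (5,-1) rectangle (6,3);
\draw[black!30] (0,0) grid (12,2);
\foreach \x in {0,2,...,10}{\draw (\x,0) rectangle ++(2,2);}
\fill (4,0) rectangle ++(1,1);
\fill[black!55] (6,1) rectangle ++(1,1);
\draw[->,thick] (0.5,1.5)--(5.5,1.5);
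\draw[->,thick] (11.5,0.5)--(5.5,0.5);
\node at (4.5,2.5) {$q$};\node at (7,2.5) {$q'$};
\node at (-.6,1.5) {$\mu$};\node at (-.6,.5) {$\sigma$};
\end{tikzpicture}
\caption{A port $q$ facing right, with the clean lane of $X^q$ in blue. Splitting creates the route from the right. Serving adds the gray obstacle and the route from the left.}\label{fig:serve}
\end{figure}

\medskip\noindent\textbf{Splitting $X$ at a port $q$.}
If $X$ is marked, the pixels on the side that $q$ faces become an arm. The other pixels, including $q$, form the remainder, and $X$ becomes pending.

If $X$ is pending with port $q_0$, and $q$ is a new port in its remainder, there are two possibilities. If $q$ faces $q_0$, the pixels strictly between them become an arm, $q_0$ is dropped, and the remainder now starts at $q$. Otherwise, the pixels of the remainder beyond $q$ become an arm, $q$ is dropped, and the remainder now ends just before $q$.

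In all cases, the new arm is directed towards $q$, and its clean lane is the lane of the obstacle in~$q$. Empty arms are discarded.

\medskip\noindent\textbf{Serving a pending segment $X$.}
Let $q$ be the port of the remainder, $\sigma$ the lane of its obstacle, and $\mu$ the other lane. Unless $q$ faces a wall, let $q'$ be the adjacent pixel that it faces, let $W=X^{q'}$, and do the following.
\begin{enumerate}
\item If $W$ is marked, split it at its port.
\item If $W$ is settled at $q'$, block the sub-pixel of $q'$ in lane $\mu$ and on the dirty lane of $W$.
\item Otherwise, block the sub-pixel of $q'$ in lane $\mu$ next to $q$. This makes $q'$ a port of $W$. If $W$ was fresh, it is now marked. If it was pending, split it at $q'$.
\end{enumerate}
Finally, the remainder of $X$ becomes an arm with clean lane $\mu$, directed the way $q$ faces, and $X$ is done.

\begin{algorithm}[htb]
Place the diagonal obstacles and create their arms.\;
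\ForEach{segment $X$ that is not done, parents before children}{
 \eIf{$X$ is unpaid and not pending}
 {Make $X$ one arm directed to $e(X)$, with an obstacle-free clean lane; $X$ is done.}
 {\lIf{$X$ is fresh}{mark it by an obstacle in $e(X)$ on the parent's dirty lane}
  \lIf{$X$ is marked}{split it}
  Serve $X$.}
}
\caption{Step 1 for $k=2$.}\label{alg:arms}
\end{algorithm}

\begin{lemma}\label{lem:arms}
\Cref{alg:arms} is well defined, maintains (A1) and (A2), and places $\BigO(w)$ obstacles.
\end{lemma}
\begin{proof}
When a fresh or marked segment $X$ is handled, its parent is $\rho$ or done. In the first case $X$ is unpaid, and its route ends in a sink. In the second case, $e(X)$ contains no obstacle or is a port of $X$, so the parent is settled there. This justifies the wall route and the marking. Splitting satisfies both invariants by the definition of a port.

Consider the serving of $X$. By the rules for splitting, either $X$ is settled at $q'$ with clean lane $\sigma$, or $q'$ is a dropped port of $X$. So the new obstacle respects (A1).

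Suppose $W$ is not settled at $q'$. Then $q'$ is not a dropped port of $X$, so $X$ is settled there. An earlier obstacle in $q'$ would mean that $q'$ is or was a port of $W$. Such a port is created only by serving $X$, which happens once, or by marking $W$ at its exit, which happens after its parent $X$ is done. So $q'$ contained no obstacle. Hence $W$ is fresh or has $q'$ in its remainder, and $q'$ indeed becomes a port of $W$.

The new route passes the obstacle of $q$ in lane $\mu$. If it meets a wall, or an obstacle immediately behind $q$, then it ends on the clean lane of $X^q$. Otherwise it ends in $q'$ on the clean lane of $W$. Thus (A2) holds. Apart from the initial sinks, which never change, all routes run on clean lanes of arms. By (A1), later obstacles do not affect them.

It remains to count. Let $s$ be the number of servings. Let $a$ of them mark a fresh segment, and let $b$ of them split a marked segment. No serving does both. Every segment counted by $b$ was marked by an earlier serving, so $b\le a$ and hence $b\le s/2$. A served segment is paid or was counted by $b$. Therefore $s\le w+s/2$, that is, $s\le2w$. Each serving places at most one obstacle, and at most $2w$ other obstacles are placed.
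\end{proof}

\paragraph*{Step 2: Repairing Dirty Lanes}

Call a segment \emph{heavy} if it contains an obstacle after Step~1, and \emph{plain} otherwise. These labels stay fixed from now on. There are $\BigO(w)$ heavy segments. They have $\BigO(w)$ arms in total, as each split uses a different port. Every plain segment is unpaid and forms a single arm.

Suppose the wall route of a heavy segment $X$ ends outside the sinks, on the dirty lane of a heavy parent. We block its last sub-pixel, so that it ends on the parent's clean lane instead. This affects no other route. Indeed, such a route would run along the parent and, by (A2), end on an older arm of $X$. But the only arm of $X$ is younger than all arms of the parent. After these $\BigO(w)$ changes, only routes of plain segments still lead to dirty lanes of heavy segments outside the sinks.

A free sub-pixel is \emph{good} if it lies in a plain segment or on the clean lane of an arm. An \emph{entry} is a sub-pixel outside the sinks that is an end of a lane of a plain segment and lies on the dirty lane of a heavy segment. The plain segment is called the \emph{tooth} of the entry. Entries come in adjacent pairs, one for each lane of the tooth. A \emph{group} is a maximal set of entries on one arm with no obstacle between them. There are $\BigO(w)$ groups.

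We temporarily let a particle \emph{jump} from an entry to the end of the route of its heavy arm. The \emph{allowed steps} are jumps, routes of heavy segments, and all moves along plain segments. They lead to good sub-pixels or sinks. By (A2) and induction on the order in which the arms were created, the following holds:
\begin{equation}
\text{Every good sub-pixel reaches a sink by allowed steps.}\tag{$*$}
\end{equation}
We remove the jumps one group at a time. A plain segment is \emph{intact} as long as it contains no obstacle.

\begin{lemma}\label{lem:repair}
Let $I$ be a group whose entries still jump. We can block some entries of $I$, and replace the jump of each other entry of $I$ by a move along the dirty lane ending in $I$, such that ($*$) is preserved. At most four intact teeth receive an obstacle. If both entries of a tooth stay free, their new moves have the same endpoint.
\end{lemma}
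\begin{proof}
Assume that $I$ is vertical, and let $z$ be the end of the route of its arm. The only allowed steps that end in or pass through an entry of $I$ are moves along its tooth. In particular, routes of heavy segments avoid entries, by (A2).

A shortest allowed path from $z$ to a sink avoids $I$. It cannot jump from $I$ back to $z$, and two consecutive moves along a tooth could be shortened to at most one. Therefore, once an entry is blocked, a particle that moves towards it along the tooth stops on the clean lane, follows the route to $z$, and reaches a sink. So it suffices to show that every entry that stays free reaches a sink.

Let $W$ be an intact tooth of $I$, and consider the two sub-pixels at its far end, i.e., at the opposite ends of its two lanes. Unless they are sinks, they have allowed steps with a common endpoint $h(W)$, for one of three reasons:
\begin{itemize}
\item they lie on one lane of a perpendicular plain segment;
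\item they lie on the clean lane of one heavy arm; or
\item they are adjacent entries of another group, with the same jump or the same replacement move.
\end{itemize}
Fix an allowed path from $h(W)$ to a sink. We say that $W$ \emph{escapes} if this path avoids $I$ or if its far end is a sink. Otherwise, let $g(W)$ be the first entry of $I$ on the path. Call $W$ \emph{rising} if it escapes or if $g(W)$ is its upper entry or higher. Otherwise $W$ is \emph{falling}, and $g(W)$ is its lower entry or lower.

If there is a rising tooth, let $U$ be the topmost one. Block its upper entry, and block $g(U)$ unless $U$ escapes. If there is no rising tooth, block the lowest entry of $I$. Then scan $I$ upwards with the following rule: if a blocked entry is not the lower entry of a falling tooth, also block the next entry. The scan from either initial obstacle stops at the latest at the next intact tooth, which is falling. So at most four intact teeth are affected.

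Entries below the upper entry of $U$ now move up. They stop at the lower entry of $U$, from which the far end of $U$ can be reached. The particle then escapes or heads for the blocked entry $g(U)$. In both cases it reaches a sink.

All other free entries move down. By the scanning rule, the nearest blocked entry below such an entry is the lower entry of a falling tooth $W$. The particle stops at the upper entry of $W$, moves to the far end, and continues towards $g(W)$. This entry is blocked, or it is free and lower than the entry at which the particle started. By induction from bottom to top, the particle reaches a sink.
\end{proof}

After all groups have been repaired, every allowed step is an actual move, so every good sub-pixel drains. Only $\BigO(w)$ plain segments cease to be intact, and each has at most four entries. Hence Step~2 places $\BigO(w)$ obstacles.

\paragraph*{Step 3: Filling Pockets}

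\begin{proof}[Proof of \cref{thm:two}]
After Step~2, suppose that some sub-pixel does not drain. By \cref{thm:single}, some corner of the current board does not drain, and we block it. This harms no draining sub-pixel: every sub-pixel passed on the way to a sink can make the same move, so it drains itself. We repeat until the set of obstacles is feasible. Good sub-pixels are never blocked in this step.

Call a pixel \emph{touched} if it contains an obstacle after Step~2. There are $\BigO(w)$ touched pixels, so Step~3 places $\BigO(w)$ obstacles in them. Suppose it blocks a sub-pixel $u$ in an untouched pixel $p$. Then both segments through $p$ are heavy and settled at $p$, and the other three sub-pixels of $p$ are good. As $u$ is a corner, it has a wall or an obstacle on its outer horizontal side.

Such an obstacle cannot lie in another untouched pixel. It would have been placed earlier in Step~3, at a time when its horizontal neighbors, namely $u$ and a good sub-pixel, were both free. So it would not have been a corner. Thus $p$ is an end of a heavy segment or a neighbor of a touched pixel. There are $\BigO(w)$ such pixels.

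All three steps run in polynomial time, and \cref{lem:lower} gives the approximation ratio.
\end{proof}

\subsection{Boundary Input and Fillability}

So far, running times are polynomial in the number of pixels. The algorithm of~\cite{source} needs only the boundary of the board, and ours can be adapted to this input as well.

\begin{proposition}
For fixed $k\ge2$, the algorithms of \cref{thm:large,thm:two} can be made to run in time polynomial in the total number $n$ of boundary corners and sinks.
\end{proposition}
\begin{proof}
Call a row or column of the grid \emph{redundant} if it contains no sink and touches no corner of the boundary, where endpoints of walls count as corners. All but $\BigO(n)$ lines are redundant. No perpendicular segment ends in a redundant line, and the segments within it are copies of those in the next line.

Deleting a redundant line does not change $w$. In one direction, identifying its segments with their copies does not increase the weight of any arc. In the other, the deleted segments can be attached to an arborescence as unpaid leaves. So $w=\BigO(n^2)$, and $w$ can be computed on the fully reduced board.

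Suppose the algorithm places at most $cw$ obstacles, for an integer $c$. Shorten every run of redundant lines to at most $2cw+2$ lines and solve the resulting instance. Each shortened run then has two adjacent lines without obstacles, and we reinsert the missing lines between them. Moves from old sub-pixels keep their endpoints. A particle on a new sub-pixel can imitate one on the nearest old line, and the two coincide after the first move perpendicular to that line. So the solution remains feasible.
\end{proof}

By~\cite[Section~5]{source}, a board is drainable to $S$ in the full tilt model if and only if it is fillable from $S$ in the full tilt model, in the single step model, or in the interval extension of either. This gives the following.

\begin{corollary}\label{cor:fill}
\Cref{thm:apx,thm:thin,thm:large,thm:two} also hold for placing obstacles to make a board fillable in each of these four models.
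\end{corollary}

\section{Conclusions and Future Work}

We have shown that obstacle placement is APX-complete for every scaling factor $k\ge2$, with a ratio of $2$ for $k\ge4$, while unscaled boards admit essentially no approximation.

The exact approximation threshold remains open. For $k\ge4$, it is greater than $1$ and at most $2$ unless $\mathrm P=\mathrm{NP}$. Since $\OPT_k=w$ occurs, a ratio below $2$ cannot be proved from the bound $\OPT_k\ge w/2$ alone. An algorithm with such a ratio must also let some obstacles serve two segments at once. Can the ratio $2$ be reached for $k=3$, or even for $k=2$? We have not tried to optimize the constant in \cref{thm:two}.

Both of our reductions use holes and many sinks. It would be interesting to know whether the problem becomes easier on hole-free polyominoes or, for scaled boards, with a single sink.

\end{document}
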